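\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{A Sharp Resistivity Bound on the Temperature Dependence\\
of the $c$-Axis Penetration Depth in the Cuprates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak temperature dependence of the $c$-axis penetration depth
$\lambda_c$ in the cuprates has long been linked, qualitatively, to poor
conduction between the CuO$_2$ layers. We turn this link into a sharp
inequality. For weakly coupled $d$-wave layers, we prove that the elastic
contribution to $|d\lambda_c^{-2}/dT|$ is limited, at every temperature
below $T_c$, by the gap and the residual normal-state resistivity
$\rho_c(0)$ alone. The bound has no adjustable parameter. It covers
coherent, diffuse, and intermediate hopping with any constant in-plane
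scattering rate. We also bound the boson-assisted contribution and obtain a
universal lower limit on $\lambda_c^2(0)/\lambda_c^2(T)$ for assisted
hopping between clean layers. Within this model, penetration depth data
place a ceiling on the normal-state resistivity hidden below $T_c$.
\end{abstract}

\maketitle

In clean cuprate superconductors the in-plane superfluid density falls
linearly with temperature, as expected for $d$-wave pairing~\cite{Hardy}.
Along the $c$ axis it falls much more slowly, often with an exponent near
two~\cite{Hosseini,XPC}. Radtke, Kostur, and Levin~\cite{RKL} explained the
difference with the incoherent hopping model of Refs.~\cite{Rojo,RL}. From
curves computed for representative matrix elements, they argued that
$\rho_c(T)$ controls $\lambda_c(T)$ and that a semiconducting resistivity
accompanies a flat penetration depth. Later work established the behavior of
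particular hopping mechanisms. Xiang and Wheatley~\cite{XW} found a $T^2$
law for forward impurity-assisted hopping and a $T^5$ law for coherent
hopping with an orbital form factor. Hirschfeld, Quinlan, and
Scalapino~\cite{HQS} found $T^3$ for diffuse hopping between clean layers.
Sheehy, Davis, and Franz~\cite{SDF} obtained crossovers among $T$, $T^2$,
and $T^3$ for a Gaussian matrix element. The correct matrix element remains
uncertain, and it is still a central issue for twisted
junctions~\cite{twist}.

Here we ask what the resistivity implies about $\lambda_c(T)$ when the
matrix element is not known. Relations between interlayer conduction and the
\emph{magnitude} of the Josephson coupling are
familiar~\cite{AB,Basov,Latyshev}, but we know of no corresponding bound on
its temperature dependence. Our main result, Eq.~(\ref{main}), is such a
bound, with the best possible constant at every temperature. We then show
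that a $T^2$ bound survives for general gaps and form factors
[Eq.~(\ref{general})], bound the inelastic contribution
[Eq.~(\ref{boson})], and prove the flattening of the penetration depth ratio
for a whole class of assisted processes [Eq.~(\ref{ratio})].

We use the model of Ref.~\cite{RKL}, in which identical layers are coupled by
\begin{equation}
H_\perp=\sum_{im\sigma}t_{im}\,c^\dagger_{i,m+1,\sigma}c_{im\sigma}
+{\rm h.c.}
\end{equation}
The amplitude $t_{im}$ has direct, impurity-assisted, and boson-assisted
parts, and it is treated to second order. We set $\hbar=k_B=1$ and
$\beta=1/T$. Each layer has a circular Fermi surface, a constant density of
states $N_0$ per cell and spin, and a gap $\Delta_\phi=\Delta\sin2\phi$,
with $\phi$ measured from a node. The Gor'kov propagator at band energy
$\xi$ and Matsubara frequency $\omega_l$ is
\begin{equation}
F=\frac{\Delta_\phi}{w_l^2+\xi^2+\Delta_\phi^2},\qquad
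w_l=|\omega_l|+\Gamma ,
\label{F}
\end{equation}
where $2\Gamma=1/\tau_{ab}\ge0$ is the in-plane scattering rate. Keeping
$\Gamma$ in $F$ lets us describe the normal and superconducting states with
the same parameters.

The direct and impurity-assisted processes combine into one mean square
elastic amplitude $t^2(\epsilon,\theta)$, where $\epsilon=\xi-\xi'$ and
$\theta=\phi'-\phi$. We write it as
\begin{equation}
\sigma_0N_0^2\,t^2(\epsilon,\theta)\,\frac{d\theta}{2\pi}
=\int_{x\ge0}\mu(dx,d\theta)\cos\epsilon x,\qquad \mu\ge0 .
\label{mu}
\end{equation}
Here $\sigma_0=4\pi e^2d/a_0^2$, with $d$ and $a_0$ the interlayer and
in-plane lattice constants. The variable $x$ is a time of flight in the
plane over which the hopping amplitude remains correlated. We assume nothing
about the shape of $\mu$ except that it is non-negative. Direct hopping has
$\mu$ uniform in $x$ and concentrated at $\theta=0$. An arbitrary function
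of $\theta$ alone has $\mu$ concentrated at $x=0$. Since
$|{\bf k-k'}|^2=\epsilon^2/v_F^2+4k_F^2\sin^2(\theta/2)$ near the Fermi
surface, Eq.~(\ref{mu}) also includes every positive superposition of
Gaussians in ${\bf k-k'}$. The Lorentzian of Ref.~\cite{RKL} and the
Gaussian of Ref.~\cite{SDF} are therefore covered for all widths. As in
Refs.~\cite{RKL,RK}, the boson coupling is restricted to the Fermi surface.
We describe it by a finite weight $B(d\Omega,d\theta)\ge0$, normalized like
$\mu$, on frequencies $\Omega\ge\Omega_0>0$.

In the normal state, the Fourier transform in $\xi$ of each Lorentzian
spectral function supplies a factor $e^{-\Gamma x}$. The tunneling
conductivity is then
\begin{equation}
\frac1{\rho_c(T)}=\sigma+\int B(d\Omega,d\theta)\,
\frac{\Omega/2T}{\sinh^2(\Omega/2T)},\qquad
\sigma=\int\mu(dx,d\theta)\,e^{-2\Gamma x},
\label{sigma}
\end{equation}
which contains the three terms of Ref.~\cite{RKL}. Unless stated otherwise,
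$\Gamma$ is independent of $T$ and $\sigma$ is finite. Thus
$\sigma=1/\rho_c(0)$ is the residual conductivity the crystal would have
without a gap.

In the superconducting state, $c^2/\lambda_c^2$ is $8\sigma_0$ times the sum
of $t^2FF$ over momenta and frequencies~\cite{RKL,RK}. We define
$S=c^2/4\pi^2\lambda_c^2=S_{\rm el}+S_{\rm in}$ and integrate over $\xi$ and
$\xi'$ to find
\begin{align}
S_{\rm el}&=2\int\mu(dx,d\theta)\;T\sum_l
\av{f_\phi(x,w_l)f_{\phi+\theta}(x,w_l)},\label{Sel}\\
S_{\rm in}&=2\int B(d\Omega,d\theta)\;T^2\sum_{ll'}
\frac{2\Omega\,\av{f_\phi(0,w_l)f_{\phi+\theta}(0,w_{l'})}}
{(\omega_l-\omega_{l'})^2+\Omega^2}.\label{Sin}
\end{align}
The brackets average over $\phi$, and
\begin{equation}
f_\phi(x,w)=\frac{\Delta_\phi}{R_\phi}\,e^{-xR_\phi},\qquad
R_\phi=(w^2+\Delta_\phi^2)^{1/2}.
\end{equation}
For forward impurity-assisted hopping between clean layers
($x=\theta=\Gamma=0$), one has $S_{\rm el}=\sigma A$, where
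\begin{equation}
A(T,\Delta)=\av{|\Delta_\phi|\tanh\frac{|\Delta_\phi|}{2T}}
=\frac{2\Delta}{\pi}-\frac{\pi T^2}{3\Delta}+O(T^4/\Delta^3).
\label{A}
\end{equation}
This angular average of the Ambegaokar-Baratoff formula~\cite{AB} was
obtained in Ref.~\cite{RK}. The expansion follows from
$\int_0^\infty E\,dE/(e^{E/T}+1)=\pi^2T^2/12$.

Our main result is that this special case bounds all the others.
\emph{For every $\mu\ge0$, every $\Gamma\ge0$, and all $T,\Delta>0$,}
\begin{equation}
|\partial_TS_{\rm el}|\le-\sigma\,\partial_TA,\qquad
|\partial_\Delta S_{\rm el}|\le\sigma\,\partial_\Delta A .
\label{partial}
\end{equation}
\emph{Hence, for any differentiable gap $\Delta(T)$ that does not increase
with $T$,}
\begin{equation}
\boxed{\;
\left|\frac{d}{dT}\left(\frac1{\lambda_c^2}\right)_{\rm el}\right|
\le\frac{4\pi^2}{c^2\rho_c(0)}
\left|\frac{d}{dT}\av{|\Delta_\phi|\tanh\frac{|\Delta_\phi|}{2T}}\right|\;}
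\label{main}
\end{equation}
\emph{throughout $0<T<T_c$. Equality holds at all $T$ when
$x=\theta=\Gamma=0$.}

To prove this, put
\begin{equation}
g_\theta(w)=\av{f_\phi(x,w)f_{\phi+\theta}(x,w)},\qquad
Y=2e^{2\Gamma x}\,T\sum_lg_\theta(w_l).
\end{equation}
By Eqs.~(\ref{sigma}) and (\ref{Sel}), $S_{\rm el}/\sigma$ is an average of
$Y$ with non-negative weights. It is therefore enough to prove
Eq.~(\ref{partial}) for $Y$ at fixed $x$ and $\theta$, with $\sigma$
replaced by one.

We call a function of $t$ a \emph{Gaussian mixture} if it is a superposition
of the functions $e^{-bt^2}$, $b\ge0$, with non-negative weights. Sums,
products, and pointwise limits of such functions are again Gaussian mixtures
for $t\ne0$~\cite{Widder}. Examples are $1/(t^2+1)$, the infinite product
$t/\sinh t=\prod_{k\ge1}(1+t^2/\pi^2k^2)^{-1}$, and
\begin{equation}
e^{-\Gamma|t|}=\int_0^\infty db\,\ell(b)\,e^{-bt^2},\qquad
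\ell(b)=\frac{\Gamma\,e^{-\Gamma^2/4b}}{2\sqrt\pi\,b^{3/2}} .
\label{sub}
\end{equation}
The argument rests on two standard Laplace transforms,
\begin{equation}
f_\phi=\Delta_\phi\int_x^\infty dt\,
J_0\big(\Delta_\phi\sqrt{t^2-x^2}\big)e^{-wt}
=\Delta_\phi\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,
e^{-x^2/4s-s\Delta_\phi^2-sw^2}.
\label{two}
\end{equation}
By convolution they give
$g_\theta(w)=\int_0^\infty dt\,\Psi_\theta(t)e^{-wt}
=\int_0^\infty ds\,r_\theta(s)e^{-sw^2}$,
with $|\Psi_\theta|\le\Delta^2t$ and $|r_\theta|\le\Delta^2$. We apply
Eq.~(\ref{sub}) to $e^{-wt}$, regarded as a function of $w$. Uniqueness of
the Laplace transform in $w^2$ then relates the two densities:
\begin{equation}
L_\theta(b)\equiv\int_0^\infty dt\,t\,\Psi_\theta(t)\,e^{-bt^2}
=\frac{\sqrt\pi}{4b^{3/2}}\;r_\theta\!\left(\frac1{4b}\right).
\label{L}
\end{equation}

Consider first the derivative at fixed gap. The frequency sum is
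$T\sum_le^{-|\omega_l|t}=T/\sinh v$, with $v=\pi Tt$. The partial fraction
expansion of $\coth v$ gives
\begin{equation}
-\frac1t\,\frac{\partial}{\partial T}\frac{T}{\sinh v}
=\pi T\,\frac{v}{\sinh v}\sum_{k\ge1}\frac{2}{v^2+\pi^2k^2}.
\end{equation}
This is an exponentially decaying Gaussian mixture, which we write as
$\int M(db')e^{-b't^2}$ with $M\ge0$. All the integrals converge absolutely,
and so
\begin{equation}
-\partial_TY=2\int M(db')\;e^{2\Gamma x}
\int_0^\infty db\,\ell(b)\,L_\theta(b+b').
\label{dY}
\end{equation}
For $\Gamma=0$, the weight $\ell$ is a unit mass at $b=0$.

The scattering angle can now be eliminated. The generating function of the
modified Bessel functions gives
\begin{equation}
\Delta_\phi e^{-s\Delta_\phi^2}
=\Delta\sum_{n\ge0}\kappa_n(s)\sin(4n+2)\phi,\qquad
\kappa_n=e^{-u}[I_n(u)-I_{n+1}(u)]>0,
\label{harm}
\end{equation}
where $u=s\Delta^2/2$. Thus $r_\theta$ is an integral, with positive weight
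independent of $\theta$, of
$\sum_n\kappa_n(s)\kappa_n(s')\cos(4n+2)\theta$. It follows that
$|r_\theta|\le r_0$. From
$e^{-2xR}/R^2=\int_0^\infty ds\,\erfc(x/\sqrt s)\,e^{-sR^2}$ we have
$r_0(s)=\erfc(x/\sqrt s)\langle\Delta_\phi^2e^{-s\Delta_\phi^2}\rangle$.
Therefore
\begin{equation}
|L_\theta(b)|\le\erfc(2x\sqrt b)\,L_*(b),\qquad
L_*(b)=\frac{\sqrt\pi}{4b^{3/2}}\av{\Delta_\phi^2e^{-\Delta_\phi^2/4b}},
\label{Lstar}
\end{equation}
while Eq.~(\ref{dY}) at $x=\theta=\Gamma=0$ reads
$-\partial_TA=2\int M(db')L_*(b')$.

It remains to control the factor $e^{2\Gamma x}$, which can be arbitrarily
large. For the $d$-wave gap, the substitution $a=b\cot^22\phi$ shows that
\begin{equation}
L_*(b)=\int_0^\infty\frac{da}{\sqrt{\pi a}}\,P(a+b),\qquad
P(a)=\frac{\Delta^2}{4a^2}\,e^{-\Delta^2/4a}>0 .
\label{abel}
\end{equation}
Since $\erfc$ is decreasing, Eqs.~(\ref{Lstar}) and (\ref{abel}) imply
\begin{align}
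e^{2\Gamma x}\int_0^\infty db\,\ell(b)\,|L_\theta(b+b')|
&\le\int_0^\infty\frac{da}{\sqrt{\pi a}}\,P(a+b')\,C(a),\label{withC}\\
C(a)&=e^{2\Gamma x}\int_0^a db\,\ell(b)\erfc(2x\sqrt b)\sqrt{\frac{a}{a-b}} .
\end{align}
If $\Gamma=0$, then $C=1$. Otherwise put $z_0^2=\Gamma^2/4a$ and
$z^2=\Gamma^2/4b=z_0^2+y^2$. Writing out $\erfc$ as an integral, we obtain
\begin{equation}
C(a)=e^{2\Gamma x-z_0^2}\;\frac4\pi
\iint_{y,y'>0,\ y'z>\Gamma x}dy\,dy'\,e^{-y^2-y'^2}.
\end{equation}
In the region of integration, $y^2+y'^2+z_0^2\ge2y'z>2\Gamma x$. The
normalized Gaussian weight of the larger region
$y^2+y'^2>2\Gamma x-z_0^2$ is at most $e^{-(2\Gamma x-z_0^2)}$. Hence
$C(a)\le1$, and the right side of Eq.~(\ref{withC}) is at most $L_*(b')$.
Equation~(\ref{dY}) now gives $|\partial_TY|\le-\partial_TA$, the first of
the inequalities (\ref{partial}).

For the second inequality we use scaling. The function $Y$ is homogeneous of
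degree one in $T$, $\Delta$, $\Gamma$, and $1/x$, so that
$(T\partial_T+\Delta\partial_\Delta)Y=(1+x\partial_x-\Gamma\partial_\Gamma)Y$.
With $\phi'=\phi+\theta$, this reads
\begin{equation}
(T\partial_T+\Delta\partial_\Delta)Y=2T\sum_l
\av{\frac{\Delta_\phi\Delta_{\phi'}}{R_\phi R_{\phi'}}\,e^{-X}
\left(1+\alpha_\phi+\alpha_{\phi'}-\eta_\phi-\eta_{\phi'}\right)},
\label{euler}
\end{equation}
where $X=x(R_\phi+R_{\phi'}-2\Gamma)$, $\alpha=\Gamma w_l/R^2$, and
$\eta=x(R-\Gamma w_l/R)$. Because $\Gamma\le w_l\le R$, we have
$0\le\eta\le2x(R-\Gamma)$. Together with $2Xe^{-X}<1$, this gives
\begin{equation}
e^{-X}\left|1+\alpha_\phi+\alpha_{\phi'}-\eta_\phi-\eta_{\phi'}\right|
\le1+\alpha_\phi+\alpha_{\phi'} .
\end{equation}
The modulus of Eq.~(\ref{euler}) is therefore at most
$2\av{H(\Gamma)-\Gamma H'(\Gamma)}$, where
\begin{equation}
H(\Gamma)=T\sum_lQ(|\omega_l|+\Gamma),\qquad
Q(w)=\frac{|\Delta_\phi\Delta_{\phi'}|}{R_\phi R_{\phi'}} .
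\end{equation}
By Eq.~(\ref{two}), $Q$ is a Gaussian mixture in $w$ with a Laplace density
$\Psi_Q$. Equation~(\ref{L}) applied to $Q$ then gives
$\int dt\,t\,\Psi_Qe^{-bt^2}\ge0$ for all $b>0$. Consequently
\begin{equation}
H''(\Gamma)=\int_0^\infty dt\,t\,\Psi_Q(t)
\left[\frac{Tt}{\sinh\pi Tt}\,e^{-\Gamma t}\right]\ge0,
\end{equation}
since the factor in square brackets is a Gaussian mixture. Convexity gives
$H(\Gamma)-\Gamma H'(\Gamma)\le H(0)$, and the Schwarz inequality gives
$2\av{H(0)}\le A$. Combining this with the first inequality, we find
\begin{equation}
\Delta|\partial_\Delta Y|\le A+T|\partial_TY|
\le A-T\partial_TA=\Delta\,\partial_\Delta A .
\end{equation}
This proves Eq.~(\ref{partial}). Equation~(\ref{main}) follows because
$\partial_TA$ and $\partial_\Delta A\;d\Delta/dT$ have the same sign.

Some condition like $\mu\ge0$ is necessary. In clean layers, an amplitude
concentrated at $\theta=0$ and at a nonzero $|\epsilon|$ has $\sigma=0$ but
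$S_{\rm el}>0$. The nodes matter too. For an $s$-wave gap the analog of $A$
is exponentially flat at low $T$, whereas $\Gamma>0$ produces a $T^2$ term.

A temperature-dependent $\Gamma$ adds to $dS_{\rm el}/dT$ a term no larger
in magnitude than $(8\sigma/\pi)|d\Gamma/dT|$, where $\sigma$ is now
evaluated at the current $\Gamma$. To see this, note that $|r_\theta|\le r_0$
implies $|g_\theta'|\le|g_0'|$. Every Gaussian, and hence $g_0$, satisfies
$\pi T|g_0'(w)|\le2[g_0(w-\pi T)-g_0(w)]$ for $w\ge\pi T$. Summing over
frequencies gives
$\pi T\sum_{l\ge0}|g_0'(w_l)|\le2g_0(\Gamma)\le2e^{-2\Gamma x}$, and so
$|\partial_\Gamma S_{\rm el}|\le8\sigma/\pi$.

The sharp constant relies on rotational symmetry of the hopping, which
orbital form factors break~\cite{XW}. A quadratic bound does not need this
symmetry. Let $\Delta_\phi$ be any real gap function, let
$\mu(dx,d\phi,d\phi')\ge0$ be any weight symmetric in the two angles, and
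put $d\sigma=e^{-2\Gamma x}\mu$. Suppose that for each $x$ the distribution
of $E=|\Delta_\phi|$ under the normalized weight $d\sigma$ has density at
most ${\cal N}$ for $E<E_0$. This holds for simple nodes and uniformly
bounded angular weights. \emph{Then, at fixed gap and $\Gamma$,}
\begin{equation}
|S_{\rm el}(T)-S_{\rm el}(0)|\le10\,({\cal N}+2/E_0)\,\sigma T^2 .
\label{general}
\end{equation}

For the proof, let $h(\omega)$ be a Gaussian mixture vanishing at infinity.
Its transform $\hat h(\tau)=\int(d\omega/2\pi)\,e^{-i\omega\tau}h(\omega)$
is positive and decreasing for $\tau>0$, and
\begin{equation}
\hat h(\tau)\le\frac{6}{5\tau}\,[h(0)-h(1/\tau)].
\label{hb}
\end{equation}
It suffices to check this for $h=e^{-z\tau^2\omega^2}$. There it follows
from $1-e^{-z}\ge z/(1+z)$ and
\[
(z^{-3/2}+z^{-1/2})\,e^{-1/4z}\le(6/e)^{3/2}+(2/e)^{1/2}<\tfrac65\sqrt{4\pi}.
\]
Poisson summation then gives, for integrable $h$,
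\begin{equation}
0\le\int\frac{d\omega}{2\pi}h-T\sum_lh(\omega_l)
=2\sum_{k\ge1}(-1)^{k+1}\hat h(k\beta)\le\tfrac{12}{5}T\,[h(0)-h(T)].
\end{equation}
By Eqs.~(\ref{sub}) and (\ref{two}),
$h_\phi(\omega)=e^{\Gamma x}|f_\phi(x,|\omega|+\Gamma)|$ is a Gaussian
mixture, and it is bounded by one. Taking $h=h_\phi h_{\phi'}$ and using the
symmetry of $\mu$, we obtain
\[
|S_{\rm el}(T)-S_{\rm el}(0)|
\le\tfrac{48}{5}T\int d\sigma\,[h_\phi(0)-h_\phi(T)].
\]
For $E<E_0$ we use
$\int_0^\infty dE\,[h_\phi(0)-h_\phi(T)]=(1-e^{-xT})/x\le T$. For $E\ge E_0$
we use
$|\partial_\omega h_\phi|=(Ew/R^2)(1/R+x)e^{-x(R-\Gamma)}\le2/E$, which
follows from $R-\Gamma\ge E^2/2R$. The two contributions add up to
Eq.~(\ref{general}).

We turn next to the bosons, which make $\rho_c(T)$ semiconducting but do not
contribute to $\sigma$. We return to the gap $\Delta\sin2\phi$ and to
Eq.~(\ref{Sin}). \emph{For any $B\ge0$, at fixed $\Delta$ and $\Gamma$,}
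\begin{equation}
|S_{\rm in}(T)-S_{\rm in}(0)|\le\int B(d\Omega,d\theta)\left[
A\,e^{-\Omega/2T}\coth\frac{\Omega}{2T}
+\frac{13T}{\Omega}\int_\Gamma^{\Gamma+2T}\!dw
\av{\frac{w\Delta_\phi^2}{R_\phi^3}
\ln\Big(1+\frac{2\Omega}{|\Delta_\phi|}\Big)}\right].
\label{boson}
\end{equation}
For $\bar w=\Gamma+2T\ll\Delta,\Omega$, the first term is exponentially
small and the second is
$O[(T^2/\Delta)(\bar w/\Omega)\ln(\Delta/\bar w)\ln(\Omega/\bar w)]$. Per
unit weight, this is smaller than the elastic limit by $\bar w/\Omega$, up
to logarithms. In clean layers it is $O(T^3\ln^2T)$.

To derive Eq.~(\ref{boson}), define
$f^T_\phi(\tau)=T\sum_le^{-i\omega_l\tau}f_\phi(0,w_l)
=\sum_nf_n^T(\tau)\sin(4n+2)\phi$. With $n_B$ the Bose function,
Eq.~(\ref{Sin}) becomes
\begin{equation}
S_{\rm in}=2\int B(d\Omega,d\theta)\int_0^{\beta/2}d\tau\,
[e^{-\Omega\tau}+2n_B(\Omega)\cosh\Omega\tau]
\sum_nf_n^T(\tau)^2\cos(4n+2)\theta .
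\label{tau}
\end{equation}
Parseval's identity gives $2\int_0^{\beta/2}d\tau\sum_n(f_n^T)^2\le A$, so
the part containing $n_B$ is bounded by the first term of
Eq.~(\ref{boson}). By Eqs.~(\ref{sub}), (\ref{two}), and (\ref{harm}), each
harmonic is a Gaussian mixture in $\omega$. Its zero-temperature transform
$f_n^0(\tau)$ is therefore positive and decreasing. For $0<\tau<\beta/2$,
Poisson summation gives
\begin{equation}
f_n^0(\tau)-f_n^T(\tau)
=\sum_{k\ge1}(-1)^{k+1}[f_n^0(k\beta-\tau)+f_n^0(k\beta+\tau)],
\end{equation}
which lies between $0$ and $2f_n^0(\beta/2)$. If we set $f_n^T=0$ for
$\tau>\beta/2$, then
$0\le(f_n^0)^2-(f_n^T)^2\le4f_n^0(\tau)f_n^0(\beta/2)$ for all $\tau>0$. Per
unit weight, the rest of Eq.~(\ref{tau}) thus changes by at most
\[
16\av{|f_\phi^0(\beta/2)|\int_0^\infty d\tau\,e^{-\Omega\tau}|f_\phi^0(\tau)|}.
\]
Equation~(\ref{hb}) bounds the first factor by
$\frac{12}{5}T\int_\Gamma^{\Gamma+2T}dw\,wE/R^3$. The second factor is a
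Lorentzian average of $|f_\phi|$ over frequency, so it is largest at
$\Gamma=0$. There $|f_\phi^0(\tau)|=(E/\pi)K_0(E\tau)$, and the factor equals
\[
\frac E\pi\int_0^\infty\frac{dy}{\Omega+E\cosh y}
\le\frac{E}{\pi\Omega}\ln\Big(1+\frac{2\Omega}{E}\Big).
\]
Since $192/5\pi<13$, Eq.~(\ref{boson}) follows.

Experiments usually report the normalized ratio, and this can be bounded as
well. Consider purely assisted hopping between clean layers ($x=\Gamma=0$).
Suppose that the harmonics $W_n$, defined by integrating $\cos(4n+2)\theta$
against the angular weight, satisfy $W_0\ge W_1\ge\dots\ge0$ for the
impurities and for each boson frequency. Lorentzian and Gaussian matrix
elements of any width have this property, as does a pure $d$-wave harmonic.
\emph{Then, for any boson spectrum with $S(0)>0$ and any
$\Delta(T)\le\Delta_0\equiv\Delta(0)$,}
\begin{equation}
\frac{\lambda_c^2(0)}{\lambda_c^2(T)}\ge
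\frac{\Delta(T)}{\Delta_0}\,\frac{A(T,\Delta(T))}{A(0,\Delta_0)} .
\label{ratio}
\end{equation}
\emph{Without bosons the first factor may be omitted, and the bound is then
attained by forward scattering.}

The proof uses a correlation inequality. Equations~(\ref{two}) and
(\ref{harm}) give
\begin{equation}
f_n^T(\tau)=\frac{\Delta}{2\pi}\int_0^\infty\frac{ds}{s}\,
\kappa_n(s)\,e^{-\tau^2/4s}\,\Theta(\tau,s),
\label{fn}
\end{equation}
where $\Theta=1$ at $T=0$. For $T>0$ and $\tau\le\beta/2$, Poisson summation
and Jacobi's triple product give
\begin{equation}
\Theta=\prod_{j\ge1}(1-q^{2j})(1-q^{2j-1}e^{\beta\tau/2s})
(1-q^{2j-1}e^{-\beta\tau/2s}),\qquad q=e^{-\beta^2/4s},
\end{equation}
and we set $\Theta=0$ for $\tau>\beta/2$. Each factor is non-negative and
non-increasing in $s$. The product of the last two factors decreases with
$\tau$. Hence $\Theta$ is non-increasing in both variables.

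Let an overbar denote the average over $(n,\tau,s,s')$ with weight
$\kappa_n(s)\kappa_n(s')e^{-\tau^2/4s-\tau^2/4s'}/ss'$. The logarithm of
this weight has non-negative mixed differences in every pair of variables.
This is immediate for the exponential. For $\kappa_n$ it means that
$\kappa_{n+1}/\kappa_n$ is non-decreasing in $u$, which we verify as
follows. The Bessel recurrences give
\[
\partial_u\kappa_n=\tfrac12(\kappa_{n-1}+\kappa_{n+1})-\kappa_n,\qquad
\kappa_{-1}=-\kappa_0,\qquad \kappa_n|_{u=0}=\delta_{n0}.
\]
Thus $\kappa_n=p_{0n}(u)$ is a transition probability of a birth and death
process with absorption from the state $0$. The theorem of Karlin and
McGregor~\cite{KMG} states that all minors of the matrix $p_{mn}(u)$ are
non-negative. In particular, $p_{m,n+1}/p_{mn}\ge p_{0,n+1}/p_{0n}$.
Inserting this in $p_{0n}(u+u')=\sum_mp_{0m}(u')p_{mn}(u)$ proves the claim.

Under a weight with this property, any two bounded non-increasing functions
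have non-negative covariance. This is the FKG inequality~\cite{FKG}, and it
yields
\begin{equation}
\overline{W_ne^{-\Omega\tau}\,\Theta(\tau,s)\Theta(\tau,s')}\ \ge\
\overline{W_ne^{-\Omega\tau}}\;\;\overline{\Theta(\tau,s)\Theta(\tau,s')} .
\end{equation}
The last average equals $A(T,\Delta)/A(0,\Delta)$. The part of
Eq.~(\ref{tau}) containing $n_B$ is now non-negative, and the impurity term
has the form of the other part with $\Omega=0$. Summing over processes gives
\[
S(T,\Delta)\ge S(0,\Delta)\,\frac{A(T,\Delta)}{A(0,\Delta)} .
\]
By Eq.~(\ref{fn}), $f_n^0/\Delta$ is a decreasing function of $\Delta\tau$
alone, so $S(0,\Delta)\ge(\Delta/\Delta_0)^2S(0,\Delta_0)$. Without bosons,
$S(0,\Delta)$ is simply proportional to $\Delta$. Since
$A(0,\Delta)=2\Delta/\pi$, both forms of Eq.~(\ref{ratio}) follow.

These results apply to each of the three regimes distinguished in
Ref.~\cite{RKL}. With direct hopping alone, $\sigma\propto1/\Gamma$.
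Equations~(\ref{A}) and (\ref{partial}) limit the low-temperature slope of
$S_{\rm el}$ to $2\pi\sigma T/3\Delta_0$ at leading order. A linear law can
therefore persist to $T=0$ only in the limit $\rho_c(0)\to0$. With assisted
hopping alone, Eq.~(\ref{ratio}) shows that the ratio falls no faster than
$1-\pi^2T^2/6\Delta_0^2$ at leading order, because the clean BCS gap varies
only as $T^3$. The flatness seen numerically for particular parameters in
Refs.~\cite{RKL,RK} thus holds for every width of the matrix element and
every boson spectrum. When all processes are present, their contributions
add. The limit is then set by $\rho_c(0)$, not by the sign of $d\rho_c/dT$
above $T_c$. A semiconducting upturn enforces a flat $\lambda_c^{-2}$ to the
extent that it leads to a large residual resistivity.

No inequality in the opposite direction exists. Isotropic hopping conducts
in the normal state but carries no $d$-wave supercurrent~\cite{RL}. Mixing
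it with forward hopping at fixed $\sigma$ and $\Gamma=0$ produces any
fraction of the limiting slope. In this sense the resistivity constrains
$\lambda_c(T)$ but does not determine it.

For experiments, the most useful form of the bound runs from $\lambda_c$ to
$\rho_c$. Suppose that
$\lambda_c^2(0)/\lambda_c^2(T)\simeq1-\gamma(T/T_c)^2$ at temperatures low
enough that the variations of $\Delta$, $\Gamma$, and $S_{\rm in}$ are
negligible. Restoring units, we find
\begin{equation}
\rho_c(0)\le\frac{4\pi^3}{3}\,
\frac{\lambda_c^2(0)\,(k_BT_c)^2}{\hbar c^2\,\gamma\,\Delta_0}.
\label{ceiling}
\end{equation}
The illustrative values $\lambda_c(0)=100\ \mu$m, $T_c=90$~K,
$\Delta_0=30$~meV, and $\gamma=1/2$ give a ceiling of about
$25\ \Omega\,$cm. This is the order of magnitude of $\rho_c$ in
$\rm Bi_2Sr_2CaCu_2O_8$, so the constraint is a practical one. It should be
applied with the limits of the model in mind. We have not treated
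frequency-dependent self-energies, phase fluctuations, or higher orders in
$H_\perp$. Strong form factors call for Eq.~(\ref{general}) in place of the
sharp bound. Also, $\rho_c(0)$ refers to layers with no gap at all, so it
cannot be read from data taken within a pseudogap.

Finally, these results bear on the ``confinement'' picture~\cite{AZ}, in
which the normal state is insulating along the $c$ axis at $T=0$.
Reference~\cite{RKL} observed that this picture and incoherent hopping both
give a semiconducting $\rho_c$ and a flat $\lambda_c$, and it called for a
way to tell them apart. Equation~(\ref{ceiling}) supplies a quantitative
test of the hopping model. For clean layers with $\rho_c(0)=\infty$, only
the bosonic channel remains, and Eq.~(\ref{boson}) excludes a $T^2$ term. An
observed $T^2$ term therefore requires a metallic residual state whose
resistivity lies below the ceiling. A violation would not establish
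confinement, since other assumptions could fail. It would, however, exclude
every matrix element of the form (\ref{mu}) and every constant scattering
rate at once.

\end{document}
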